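# Re-weighting and complete identification of counterfactual distributions in local independence graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Røysland (2012) showed that the counterfactual distribution of a system of marked point processes can be obtained by re-weighting the factual one, provided that certain ratios of short-term predictions are bounded and the weights are computed from the whole system. We remove both provisos. If the local independence graph has no *confounding path*, then the weights computed from the observed processes give the counterfactual distribution exactly when their mean is one. If the graph has no *hedge*, then the counterfactual distribution is identified under positivity and non-explosion, even when these weights fail. The graph may be cyclic and may contain latent processes.

Both graphical conditions are also necessary for systems of variables and recurrent event processes, even if all intensities are bounded above and below. This gives a complete identification theory for such systems.

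*Key words:* causal inference, event history analysis, marked point processes, local independence, inverse probability weighting, identifiability.

## 1. Introduction

In an observational event history study, treatment changes in response to the patient's condition, and that condition is only partly recorded. A common way to predict the result of another treatment policy is to re-weight the observed histories. One then needs to know when the weights give the right answer, and whether any other method can succeed when they do not.

Røysland [15] described the counterfactual distribution by a martingale problem. His main result, Theorem 2 of [15], constructs a solution that is absolutely continuous with respect to the factual distribution. It assumes that the ratios of enforced to factual short-term predictions are bounded, and its proof uses that treatment occurs only at boundedly many predictable times. The weights involve intensities given the whole system, including its latent parts. Identification from the observed parts is treated there through an example, and a complete theory is left open.

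Later work has supplied further sufficient conditions. Røysland, Ryalen, Nygård and Didelez [16] give a graphical condition, eliminability, under which latent processes may be ignored when re-weighting. Ryalen, Stensrud and Røysland [17] derive weighting formulas from exchangeability, positivity and integrability conditions on potential outcomes; see also [12]. Identification in discrete-time series is studied in [4, 9], and in cyclic structural models in [5]. We know of no necessary and sufficient criterion for local independence graphs, either for re-weighting or for identification.

We give both. Theorem 1 extends the re-weighting theorem to partially observed systems, with no bound on the weights and no restriction on the treatment times. Theorem 2 gives an identification procedure that also covers cases where inverse probability weighting is biased. Theorem 3 shows that the graphical conditions in these two theorems cannot be weakened for systems of variables and recurrent event processes.

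Several ideas come from the theory of acyclic graphs. The factorization over districts and the recursion in Theorem 2 are those of Tian and Pearl [21] and Tian [20]. Hedges and parity counterexamples are due to Shpitser and Pearl [18], and completeness was proved independently by Huang and Valtorta [6]. Our counterexamples are small perturbations of an independence model, in the spirit of Evans [3]. Theorem 1 is related to the sequential back-door criterion [14, 1] and to the complete adjustment criteria in [19, 10]. What is new here is the validity and the necessity of such criteria in continuous time, in the presence of feedback.

Section 2 describes the factual model, and Section 3 the actions. Section 4 treats re-weighting, and Section 5 identification and necessity. Section 6 contains examples. Two technical lemmas are proved in the Appendix.

## 2. The observational regime and latent modules

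### 2.1. The reference measure

Let $\mathcal V$ be a finite set of modules. We divide $(0,T]$ into consecutive intervals, called *stages* and numbered $1,\dots,n$, and give each module $v$ a stage $s(v)$. A path $\omega^v$ is a finite set of events $(t,x)$, with distinct times $t$ in that stage and marks $x$ in a standard Borel space. The sample space is the product of the path spaces. Let $N^v$ be the counting measure of $\omega^v$. For $S\subset\mathcal V$, let $\mathcal F^S$ be generated by the paths in $S$ and equipped with its natural filtration.

The reference measure is a product $Q=\bigotimes_vQ^v$ under which no two modules have simultaneous events. We write $Q^S$ for the product over $S$. Let $U^v(dt,dx)$ be the compensator of $N^v$ under $Q^v$, let $\hat U^v_t$ be its mass at time $t$, and let $U^{v,c}$ be its part without time atoms.

A *variable* is a module that is alone in its stage and has exactly one event, at a fixed time. The mark is its value. The setting of [15] corresponds to one stage for each baseline variable, followed by one stage containing all the processes. A process with a Poisson reference law can also be cut into one module per stage, so that scheduled decisions may be placed between its pieces.

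### 2.2. Mechanisms and likelihood ratios

A *mechanism* for $v$ is a measurable function $\lambda(t,x,\omega)\in[0,\infty)$ that depends only on the events before $t$ and satisfies

$$\hat\lambda_t:=\int\lambda(t,x)\,U^v(\{t\},dx)\le1,$$

with equality if $\hat U^v_t=1$. We say that it *uses* the modules on whose paths it depends. Its factor is

$$Z^v_t[\lambda]=\prod_{\substack{(u,x)\in\omega^v\\u\le t}}\lambda(u,x)\prod_{\substack{u\le t\\ \text{no event of }v\text{ at }u}}\frac{1-\hat\lambda_u}{1-\hat U^v_u}\;\exp\Big(\int_{(0,t]}(1-\lambda)\,dU^{v,c}\Big).\tag{2.1}$$

We set it to zero on the $Q^v$-null set where the formula is undefined. We omit $t$ when $t=T$, and write $Z^S$ for the product of the factors over $S$. The mechanism $1$ has factor $1$.

We use the following results of Jacod [7, Sections 3–5], in the factorized form of [15, Section 2.3].

**(J1)** Give each $v\in S$ a mechanism $\lambda^v$ that uses only $S$. Then $E_QZ^S\le1$. If equality holds, then $Z^S_t$ is the density process of the unique law on $\mathcal F^S$ without simultaneous events under which each $N^v$ has compensator $\lambda^vU^v$.

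**(J2)** Every probability $P'\ll Q$ on $\mathcal F^S$ has compensators of this form. For any choice of the corresponding mechanisms, $dP'/dQ=\prod_{v\in S}Z^v[\lambda^v]$. The individual factors are $P'$-a.s. unique.

**Lemma 1.** *Let $S'\subset S$. Give each module in $S$ a mechanism, and suppose that those of $S'$ do not use $S\setminus S'$. Then*

$$\int Z^S\,dQ^{S\setminus S'}\le Z^{S'},$$

*with equality a.s. if $E_QZ^S=1$.*

*Proof.* Fix all paths outside $S\setminus S'$. Then $Z^{S'}$ is constant, and (J1) gives $\int Z^{S\setminus S'}dQ^{S\setminus S'}\le1$. The last claim follows because $E_QZ^{S'}\le1$. ∎

### 2.3. The factual distribution and its observed part

Let $G$ be a directed graph on $\mathcal V$, possibly cyclic, such that $v\to w$ implies $s(v)\le s(w)$. A *system* on $G$ is a family of mechanisms $\lambda^v$, each using only $v$ and its parents, with $E_QZ^{\mathcal V}=1$. The factual distribution is $P=Z^{\mathcal V}\cdot Q$, and $G$ is a local independence graph for $P$ [2, 15]. By (J2), every $P\ll Q$ arises in this way if $G$ has all permitted arrows.

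Split $\mathcal V$ into observed modules $O$ and latent modules $L$. For $B\subset O$, let $L(B)$ be the set of latent modules with a directed path to $B$ whose interior is latent. The *latent projection* $\bar G$ (compare [11]) has two kinds of edges between distinct $v,w\in O$:

- $v\to w$ if $v$ is a parent in $G$ of a module in $\{w\}\cup L(w)$;
- $v\leftrightarrow w$ if $L(v)\cap L(w)\ne\emptyset$.

The *districts* of $B$ are its connected components under the edges $\leftrightarrow$ within $B$. Define

$$q^B=\int Z^{B\cup L(B)}\,dQ^L .$$

This function depends only on the paths of $B$ and of its parents in $\bar G$.

**Lemma 2.** *Let $C\subset B\subset O$.*

1. *If no edge $\leftrightarrow$ joins $C$ to $B\setminus C$, then $q^B=q^Cq^{B\setminus C}$.*
2. *If $C$ has no $\bar G$-parent in $B\setminus C$, then $\int q^B\,dQ^{B\setminus C}\le q^C$, with equality a.s. if $E_Qq^B=1$.*
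3. *The density of $P$ on $\mathcal F^O$ is $q^O$.*
4. *If $q^B>0$, then $q^C>0$.*

*Proof.* In (1), the sets $L(C)$ and $L(B\setminus C)$ are disjoint. Each of the two products involves only its own latent set, so Fubini's theorem applies. For (2), use Lemma 1 with $S=B\cup L(B)$ and $S'=C\cup L(C)$, and integrate over $L(C)$. For (3), use it with $S=\mathcal V$ and $S'=O\cup L(O)$. Claim (4) holds because every sub-product of a positive product is positive. ∎

The next lemma says that the contribution of a district can be read off from observed intensities. It is proved in the Appendix.

**Lemma 3.** *Suppose that $E_Qq^B=1$, and let $\bar Z^v_B$, $v\in O$, be the factors given by (J2) for the probability $q^B\cdot Q$ on $\mathcal F^O$. If $S$ is a union of districts of $B$, then*

$$q^S=\prod_{v\in S}\bar Z^v_B\qquad\text{a.s. on }\{q^B>0\}.$$

We write $\bar Z^v=\bar Z^v_O$. This is the factor (2.1) computed from the factual intensity of $v$ given the observed history.

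## 3. Actions and counterfactual distributions

An *action* $\theta$ on a set $A\subset O$ of treated modules gives each $a\in A$ a new mechanism $\tilde\lambda^a$, with factor $\tilde Z^a$. We fix a graph $\bar G_\theta$, obtained from $\bar G$ by replacing the arrows into $A$ by any arrows from observed modules of the same or an earlier stage. An action is *compatible* if each $\tilde\lambda^a$ uses only $a$ and its parents in $\bar G_\theta$. We call $\bar G_\theta$ *exogenous* if it has no arrow from $O\setminus A$ into $A$.

The deterministic actions of [15] are included. Under the quasi-invariance assumed there, the enforced counting measure $\theta^*N^a$ has the form $\tilde\lambda^aU^a$. Prevention of treatment or censoring by a Poisson-type process is the case $\tilde\lambda^a=0$.

A *counterfactual distribution* is a law without simultaneous events under which the compensators are $\tilde\lambda^aU^a$ for $a\in A$ and $\lambda^vU^v$ for $v\notin A$. By (J1) and (J2), one that is dominated by $Q$ exists exactly when $\tilde Z^AZ^{\mathcal V\setminus A}$ has mean one, and this product is then its density.

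Let $Y\subset O$ be the outcomes of interest. Let $Y^*$ consist of $Y$ and its ancestors in $\bar G_\theta$, and put $X=Y^*\setminus A$. After the action, the modules in $Y^*\cup L(X)$ use no others. By Lemma 1, the counterfactual density on $\mathcal F^{Y^*}$ is therefore

$$p_\theta=\tilde Z^{A\cap Y^*}q^X.\tag{3.1}$$

We define $P_\theta=p_\theta\cdot Q$ on $\mathcal F^{Y^*}$ in all cases. Its mass is at most one. Mass may be lost, for instance, if the action causes an explosion.

## 4. Construction of counterfactual distributions by re-weighting

### 4.1. Partially observed systems

The inverse probability weight available from the data is

$$W=\prod_{a\in A}\frac{\tilde Z^a}{\bar Z^a}.$$

Its denominator is positive $P$-a.s. A *confounding path* is a path of distinct observed modules

$$a\leftrightarrow c_1\leftrightarrow\cdots\leftrightarrow c_m\leftrightarrow v,\qquad m\ge0,$$

with $a\in A$, $v\in X$, and $s(c_i)\le s(a)\le s(v)$ for every $i$. If all modules share one stage, such a path exists exactly when some district of $O$ meets both $A$ and $X$.

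The next result says that, without such a path, re-weighting can only lose mass. It is exact as soon as no mass is lost.

**Theorem 1.** *Suppose that there is no confounding path. For every system, every compatible action and every nonnegative $\mathcal F^{Y^*}$-measurable $h$,*

$$E_P[Wh]\le E_{P_\theta}[h].\tag{4.1}$$

*In particular, $E_PW\le1$. The following are equivalent:*

1. *$E_PW=1$;*
2. *$P_\theta$ is a probability and $P_\theta=W\cdot P$ on $\mathcal F^Y$;*
3. *$P_\theta$ is a probability and $P_\theta=W\cdot P$ on $\mathcal F^{Y^*}$.*

*Proof.* We replace the treatment mechanisms one stage at a time, starting with the last. Let $O_k$ be the set of observed modules of stage at most $k$. Put

$$B_k=O_k\cup X,\qquad A^*_k=(A\cap Y^*)\setminus O_k,\qquad r_k=\tilde Z^{A^*_k}q^{B_k}.$$

Then $r_n=q^O$ and $r_0=p_\theta$.

Let $A_k$ be the set of treated modules of stage $k$. Put $W_k=\prod_{a\in A_k}\tilde Z^a/\bar Z^a$, with value zero where the denominator vanishes. This function depends only on the paths in $O_k$. Let $R$ be the set of observed modules of stage $k$ outside $Y^*$. We claim that

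$$\int W_kr_k\,dQ^R\le r_{k-1}\qquad\text{a.s.}\tag{4.2}$$

Let $S$ be the union of the districts of $O_k$ that meet $A_k$. Since there is no confounding path, $S$ contains no stage-$k$ module of $X$, and no edge $\leftrightarrow$ joins $S$ to $X\setminus O_k$. Hence $q^{B_k}=q^Sq^{B_k\setminus S}$. Write $S'=S\cap O_{k-1}$ and $S''=S\setminus(S'\cup A_k)$. Then $S''\subset R$, and $S'$ is a union of districts of $O_{k-1}$.

By Lemmas 1 and 2, $q^{O_j}=\prod_{v\in O_j}\bar Z^v$ is a probability density for every $j$. Apply Lemma 3 to $O_k$ and to $O_{k-1}$. On $\{q^{O_k}>0\}$ we obtain

$$q^S=q^{S'}\prod_{v\in A_k\cup S''}\bar Z^v .$$

This set contains $\{r_k>0\}$ by Lemma 2(4). Therefore

$$W_kr_k\le q^{S'}\int\tilde Z^{A^*_k\cup A_k}\prod_{v\in S''}\bar Z^v\;Z^{(B_k\setminus S)\cup L(B_k\setminus S)}\,dQ^L.\tag{4.3}$$

Put $C=B_{k-1}\setminus S'$. The integrand in (4.3) is a product of factors of distinct modules. These modules are $A^*_{k-1}\cup C\cup L(C)$, the modules in $R$, and some further latent modules. The mechanisms of $A^*_{k-1}\cup C\cup L(C)$ use only $O_{k-1}\cup Y^*\cup L(C)$, and $q^{S'}$ depends only on $O_{k-1}$. Lemma 1 now gives

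$$\int W_kr_k\,dQ^R\le q^{S'}\,\tilde Z^{A^*_{k-1}}q^C .$$

Since $C\subset B_k\setminus S$, no edge $\leftrightarrow$ joins $C$ to $S'$. The right-hand side thus equals $r_{k-1}$, which proves (4.2).

Neither $h$ nor $W_1,\dots,W_{k-1}$ depends on the paths in $R$. Consequently,

$$E_Q[hW_1\cdots W_kr_k]\le E_Q[hW_1\cdots W_{k-1}r_{k-1}].$$

Combining these inequalities for $k=n,\dots,1$ gives (4.1).

If $E_PW=1$, then the probability $W\cdot P$ is bounded above by $P_\theta$, whose mass is at most one. The two measures then coincide on $\mathcal F^{Y^*}$. Thus (1) implies (3). Clearly (3) implies (2), and (2) implies (1). ∎

When mass is lost, the data still give bounds. For $0\le h\le1$, applying (4.1) to $h$ and $1-h$ yields

$$E_P[Wh]\le E_{P_\theta}[h]\le E_P[Wh]+1-E_PW.$$

### 4.2. Fully observed systems

Without latent modules there is no confounding path. We then obtain the exact form of Theorem 2 of [15]. This special case is close to the classical criteria for absolute continuity [8, Section IV.4]; see also [16, Section 3.4].

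**Corollary 1.** *Let $L=\emptyset$ and $Y=O$. The following are equivalent:*

1. *there is a counterfactual distribution that is absolutely continuous with respect to $P$;*
2. *$E_PW=1$;*
3. *$P_\theta$ has mass one and, $P_\theta$-a.s. for each $a\in A$, we have $\lambda^a>0$ at every event of $a$, $\hat\lambda^a_t<1$ at all other times, and $\int\lambda^a\,dU^a<\infty$.*

*In that case the counterfactual distribution is $W\cdot P=Z^{\mathcal V\setminus A}\tilde Z^A\cdot Q$.*

*Proof.* Here $\bar Z^a=Z^a$ holds $P$-a.s., so $W\cdot P=1_{\{Z^A>0\}}\cdot P_\theta$. By (2.1), the pathwise conditions in (3) say that $Z^A>0$. Hence (2) and (3) are equivalent, and Theorem 1 shows that they imply (1). Under (1), the counterfactual distribution equals $P_\theta$ by (J2). It gives no mass to the $P$-null set $\{Z^A=0\}$, so (3) holds. ∎

For example, the factual probability of an enforced decision need not be bounded away from zero.

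## 5. Identifiability from local independence graphs

### 5.1. Hedges

A system is *regular* if $q^O>0$ a.s. and $E_Qq^B=1$ for every $B\subset O$. The first condition is positivity of the observed law. The second says that no mass is lost when observed modules are reset to their reference mechanisms.

A *hedge* is a pair $(D,F)$ with $D\subsetneq F\subset O$ such that

- $D$ is a district of $X$;
- $F$ is connected by edges $\leftrightarrow$ within $F$;
- every module of $F$ has a directed $\bar G$-path to $D$ within $F$.

**Theorem 2.** *Suppose that there is no hedge. For every compatible action, $P_\theta$ is determined by $P|_{\mathcal F^O}$ within the class of regular systems. More precisely,*

$$p_\theta=\tilde Z^{A\cap Y^*}\prod_Dq^D,$$

*where $D$ runs over the districts of $X$. Each $q^D$ is obtained by starting from $B=O$ and repeating the following steps until $B=D$.*

1. *Let $C$ consist of $D$ and all modules with a directed $\bar G$-path to $D$ within $B$. Compute $q^C=\int q^B\,dQ^{B\setminus C}$.*
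2. *Replace $B$ by the district of $C$ that contains $D$, and compute $q^B=\prod_{v\in B}\bar Z^v_C$.*

*Moreover, $E_{P_\theta}[h]=E_P[h\,p_\theta/q^O]$ for every nonnegative $\mathcal F^{Y^*}$-measurable $h$.*

*Proof.* The product formula follows from (3.1) and Lemma 2(1). Regularity and Lemma 2(4) show that every $q^B$ is an a.s. positive probability density.

The initial function $q^O$ is the observed density. Step 1 is valid by Lemma 2(2). Step 2 is valid by Lemma 3. Its factors are determined a.s. by $q^C$, because $q^C\cdot Q$ is equivalent to $Q$.

The sets $B$ decrease and contain $D$, so they stabilize at some $F$ after at most $|O|$ rounds. This set is connected by edges $\leftrightarrow$, and all its modules have directed paths to $D$ within it. Since there is no hedge, $F=D$. The last claim follows from $q^O>0$. ∎

The recursion also detects hedges in polynomial time. Indeed, if $(D,F)$ is a hedge, then $F\subset B$ implies $F\subset C$, and so $F$ survives every round.

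### 5.2. Necessity of the graphical conditions

A converse requires that the modules can vary enough. We call $Q$ *rich* if each stage is of one of two kinds:

- It consists of one variable. Its law is not a point mass, and is non-atomic if the variable is latent.
- It consists of Poisson modules with finite intensity measures, whose time marginals are non-atomic and charge every subinterval of the stage.

Observed variables may thus be binary. We call a system *bounded* if all its mechanisms take values in $[1/2,2]$. When $Q$ is rich, bounded systems cannot explode and are regular.

**Theorem 3.** *Let $Q$ be rich.*

*(a) If there is a confounding path, then there are a compatible action and a bounded system such that $P_\theta$ and $W\cdot P$ are probabilities that differ on $\mathcal F^Y$.*

*(b) If there is a hedge, then there are a compatible action and two bounded systems with the same law on $\mathcal F^O$, whose counterfactual laws differ on $\mathcal F^Y$.*

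*If $\bar G_\theta$ is exogenous, both statements hold for every compatible action with $E_Q\tilde Z^A=1$.*

For rich $Q$, inverse probability weighting with mean-one weights is therefore always valid if and only if there is no confounding path. Likewise, the counterfactual law of $Y$ is identified for all compatible actions in the regular systems if and only if there is no hedge.

The counterexamples are built from finitely many two-valued statistics. A *bit* is a function $b=1_E-Q(E)$ of one of the following kinds:

- For a variable, $E$ is determined by its value and $0<Q(E)<1$. The *slot* of the bit is the time of the variable.
- For a Poisson module, the slot is a closed interval in the interior of its stage, and $E$ is the absence of events of that module in the slot.

We take at most one bit from each observed variable, independent bits from each latent variable, and disjoint slots for Poisson bits. All bits are then independent under $Q$, centred and nowhere zero. They are ordered in time by their slots.

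Let $c$ be a small function of finitely many bits that precede $b$. We call $1+cb$ an *elementary factor*. It is the factor (2.1) of a mechanism that is uniformly close to $1$ and equals $1$ outside the slot. For a variable, the mechanism is $1+cb$ itself. For a Poisson bit, it is

$$\frac{1-cp}{1+c(p_t-p)}$$

up to the first event in the slot, and $1$ afterwards. Here $p=Q(E)$, and $p_t$ is the reference probability of no event in the part of the slot after $t$. A product of elementary factors for distinct bits has mean one, as is seen by integrating in reverse time order.

A *term* $\tau$ is a set of bits from distinct observed modules, together with a function

$$f_\tau=\prod_{b\in\tau}b\,g_{\tau,b}.$$

We require that its set of modules $M_\tau$ is connected by edges $\leftrightarrow$ within $M_\tau$; a single module is allowed. Each $g_{\tau,b}$ is a function of bits that precede $b$ and belong to $\bar G$-parents of the module of $b$. The next lemma is proved in the Appendix.

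**Lemma 4.** *Let $Q$ be rich, and fix finitely many terms. For all sufficiently small real coefficients $\gamma_\tau$, there is a bounded system on $G$ such that, for every $B\subset O$,*

$$q^B=\sum_{\mathcal T}\prod_{\tau\in\mathcal T}\gamma_\tau f_\tau.\tag{5.1}$$

*The sum runs over all families $\mathcal T$ of terms with $M_\tau\subset B$, no two of which share a bit. The empty family contributes $1$.*

*Proof of Theorem 3(a).* Take a confounding path $a\leftrightarrow c_1\leftrightarrow\cdots\leftrightarrow c_m\leftrightarrow v_0$ and a shortest directed path $v_0\to\cdots\to v_r\in Y$ in $\bar G_\theta$. In the exogenous case the second path avoids $A$.

Choose bits $x_{c_i}$ and $x_a$ of the indicated modules, and bits $y_j$ of $v_j$. Let the $x_{c_i}$ come first, followed by $x_a,y_0,\dots,y_r$ in that order. The inequalities between the stages make this possible. A module that needs two bits has the same stage as both $a$ and $v_0$, and is therefore Poisson.

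Put $\xi=x_a\prod_ix_{c_i}$. Apply Lemma 4 to the following terms:

- the bits of $\xi$, with function $\xi$ and coefficient $\eta$;
- the bits of $\xi$ and $y_0$, with function $\xi y_0$ and coefficient $\delta\neq0$;
- for each $j\ge1$ with $v_j\notin A$, the bit $y_j$, with function $y_{j-1}y_j$ and coefficient $\varepsilon\ne0$.

Let $K$ be the product of the factors $1+\varepsilon y_{j-1}y_j$ over these $j$. The first two terms involve $a\notin X$, so (5.1) gives

$$q^X=K,\qquad q^O=(1+\eta\xi)\Big(1+\frac{\delta\xi y_0}{1+\eta\xi}\Big)K.$$

The second expression is a product of elementary factors. Only the first of them belongs to a treated module, so $\prod_{a'\in A}\bar Z^{a'}=1+\eta\xi$. Hence

$$Wq^O=\tilde Z^A\Big(1+\frac{\delta\xi y_0}{1+\eta\xi}\Big)K.$$

In the exogenous case, use the given action and write $\tilde E[\,\cdot\,]=E_Q[\tilde Z^A\,\cdot\,]$. Otherwise, let the action give each treated $v_j$ the factor $1+\varepsilon y_{j-1}y_j$ and all other treated modules the factor $1$, and write $\tilde E=E_Q$.

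In both cases, integrating $y_r,\dots,y_0$ in turn shows that $W\cdot P$ and $P_\theta$ have mass one, that $E_{P_\theta}[y_r]=0$, and that

$$E_P[Wy_r]=\delta\varepsilon^r\prod_{j=0}^rE_Q[y_j^2]\cdot\tilde E\Big[\frac{\xi}{1+\eta\xi}\Big].$$

Since $\xi$ never vanishes, the last expectation is strictly decreasing in $\eta$ near zero. It is therefore nonzero for some arbitrarily small $\eta$. ∎

*Proof of Theorem 3(b).* Let $(D,F)$ be a hedge. Put $Y^\circ=X$ in the exogenous case and $Y^\circ=Y^*$ otherwise.

For $v\in Y^\circ\setminus Y$, let $\pi(v)\in Y^\circ$ be the next module on a shortest directed $\bar G_\theta$-path to $Y$. For $w\in F\setminus D$, let $\kappa(w)$ be the next module on a shortest directed $\bar G$-path to $D$ within $F$.

Choose bits $x_w$ for $w\in F\setminus D$ and $y_v$ for $v\in Y^\circ$. If a variable needs both, they are the same bit. In each Poisson stage, place the $x$-bits first, in order of decreasing distance to $D$ within $F$. Place the $y$-bits after them, in order of decreasing distance to $Y$. Then $x_w$ precedes every chosen bit of $\kappa(w)$, and $y_v$ precedes $y_{\pi(v)}$. Define

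$$\chi_v=y_v\prod_{u:\,\pi(u)=v}y_u,\qquad\chi_S=\prod_{v\in S}\chi_v.$$

The first system has one term for each $v\in X$, with bit $y_v$, function $\chi_v$ and coefficient $\varepsilon\neq0$. For this system,

$$q^O=q^X=\prod_{v\in X}(1+\varepsilon\chi_v).$$

The second system has these terms and some additional ones. The term $\tau_*$ has the bits $y_v$, $v\in D$, the function $\chi_D$ and the coefficient $\delta\ne0$.

Next, let $\Sigma$ be the set of variables in $(F\setminus D)\cap X$. For each $\Gamma\subset\Sigma$, put $F_\Gamma=F\setminus(D\cup\Gamma)$. The term $\tau_\Gamma$ has the bits $y_v$ for $v\in D\cup\Gamma$ and $x_v$ for $v\in F_\Gamma$. The contribution of $v$ to its function is $\chi_v$ in the first case and $x_v$ in the second, multiplied in either case by

$$\prod_{w\in F_\Gamma:\ \kappa(w)=v}\frac1{x_w}.$$

This is a valid term with module set $F$. Every $x_w$ with $w\in F_\Gamma$ cancels, so its function is $\chi_D\chi_\Gamma$. We give it the coefficient $-\delta\varepsilon^{|\Gamma|}$.

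All the additional terms contain the bits $y_v$, $v\in D$, so at most one of them occurs in any family in (5.1). The families containing $\tau_*$ contribute

$$\Delta=\delta\chi_D\prod_{v\in X\setminus D}(1+\varepsilon\chi_v).$$

Among the bits $y_v$ with $v\in X$, the term $\tau_\Gamma$ contains exactly those with $v\in D\cup\Sigma$. The families containing some $\tau_\Gamma$ therefore contribute

$$-\delta\chi_D\sum_{\Gamma\subset\Sigma}\varepsilon^{|\Gamma|}\chi_\Gamma\prod_{v\in X\setminus(D\cup\Sigma)}(1+\varepsilon\chi_v)=-\Delta$$

to $q^O$. Thus the two systems have the same observed law.

On the other hand, $F\not\subset X$, because $F$ is connected and strictly contains a district of $X$. No term $\tau_\Gamma$ contributes to $q^X$. The two functions $q^X$ therefore differ by $\Delta$.

In the exogenous case, use the given action. Its factor $\tilde Z^{A\cap Y^*}$ has mean one by Lemma 1 and is independent of the $y$-bits under $Q$. Otherwise, give each $a\in A\cap Y^*$ the factor $1+\varepsilon\chi_a$ and all other treated modules the factor $1$. In both cases, the counterfactual means of $h=\prod_{v\in Y\cap Y^\circ}y_v$ differ by

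$$\delta\,E_Q\Big[h\,\chi_D\prod_{v\in Y^\circ\setminus D}(1+\varepsilon\chi_v)\Big]=\delta\sum_{D\subset S\subset Y^\circ}\varepsilon^{|S\setminus D|}E_Q[h\chi_S].$$

The bits are independent and centred, so $E_Q[h\chi_S]$ vanishes if some bit occurs exactly once. To avoid this, $S$ must contain $Y\cap Y^\circ$, and it must contain $v$ whenever it contains $\pi(v)$. This forces $S=Y^\circ$. The difference is therefore

$$\delta\,\varepsilon^{|Y^\circ\setminus D|}\prod_{v\in Y^\circ}E_Q[y_v^2]\ne0.\qquad∎$$

## 6. Examples: feedback, timing and survival

### 6.1. A front-door formula with feedback

Let a treatment $a$, a mediator $m$ and an outcome $y$ be Poisson modules in one stage. Suppose that $a\to m\to y$ and that a latent process affects $a$ and $y$. Allow also the feedback arrows $m\to a$, $y\to a$ and $y\to m$. Consider an exogenous action on $a$.

The edge $a\leftrightarrow y$ is a confounding path, so inverse probability weighting is biased for some bounded system. There is no hedge, however. The districts of $X$ are $\{m\}$ and $\{y\}$, and Theorem 2 gives

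$$p_\theta=\tilde Z^a\,\bar Z^m\int\bar Z^a\bar Z^y\,dQ^a.$$

This extends Pearl's front-door formula [13] to three processes that lie on a common cycle. Read as a summary graph of a time series with instantaneous effects, the same graph would not identify the effect [4, Theorem 5]. The absence of simultaneous events is what makes identification possible here.

### 6.2. The role of timing

Suppose that the only edges are $a\to y$ and $a\leftrightarrow c\leftrightarrow y$, and that the action on $a$ is exogenous. If the three modules are Poisson modules in one stage, there is a confounding path. Weights that adjust for $c$ can then be biased. If instead $a$ is decided before the stage of $c$ and $y$, there is no confounding path, and Theorem 1 applies.

### 6.3. Survival indicators

A *survival indicator* is a module with at most one event, which has unit hazard under $Q$. Theorems 1 and 2 allow such modules. The next result shows that Theorem 3(b) does not allow them without restriction.

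**Proposition 1.** *Consider one stage with observed modules $b\to w\to a\to y$. Add three parentless latent modules, with children $\{b,w\}$, $\{b,a\}$ and $\{b,y\}$, respectively. Let $w$ be a survival indicator, and let all other modules have unit-rate Poisson reference laws. For an exogenous action on $a$ and $Y=\{y\}$, there is a hedge, but $P_\theta$ is identified within the bounded systems.*

*Proof.* The pair $(\{y\},O)$ is a hedge. By (3.1), it suffices to identify $q^y$.

Fix the path of $w$ to have its event at time $t$. Then $Z^{\mathcal V\setminus\{w\}}$ is a probability density for the other paths. Under it, their probability of any event before $t$ is $O(t)$. If there is no such event, then $Z^w=c(t)(1+O(t))$ for a deterministic $c(t)\in[1/2,2]$. In all cases, $Z^w/c(t)$ is uniformly bounded.

Let $g_t$ be the factual conditional density of the paths of $(a,y)$, given that $w$ has its event at $t$. Integrating out $b$ and the latent paths gives

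$$\|g_t-q^a_t\,q^y\|_{L^1}=O(t),$$

where $q^a_t$ is $q^a$ evaluated at this path of $w$. The function $q^y$ does not depend on $t$, and it is a probability density in the path of $y$ for each path of $a$.

Suppose that a second bounded system, marked by primes, has the same observed law. Along a suitable sequence $t\to0$ we then have $\|q^a_tq^y-q'^a_tq'^y\|_{L^1}\to0$. Integrating over $y$ gives $\|q^a_t-q'^a_t\|_{L^1}\to0$, and hence

$$E_Q\big[q^a_t\,|q^y-q'^y|\big]\to0.$$

By (2.1), $q^a_t\ge2^{-N^a((0,T])}e^{-T}$ for all $t$. Thus $q^y=q'^y$ a.s. ∎

## 7. Discussion

Whether counterfactual distributions can be recovered from observed event histories depends on two separate matters. The graph decides whether the usual weights are appropriate and, if they are not, whether another formula exists. When they are appropriate, the single number $E_PW$ decides whether the data cover the counterfactual scenario. Theorem 1 can also be applied to any smaller adjustment set containing the treatments, the outcomes and the inputs of the action, by declaring the omitted modules latent.

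The results have limits. Necessity is proved for rich reference measures. Proposition 1 shows that some restriction is needed for bounded systems, and we do not know the exact criterion when survival indicators are allowed throughout. If $\bar G_\theta$ is not exogenous, necessity concerns the class of compatible actions, since a particular action may ignore some of its permitted inputs.

Theorem 2, unlike Theorem 1, assumes positivity of the whole observed law. All results assume domination by a product measure, which excludes events placed at a deterministic delay after a continuously distributed event of another module. Estimation of the functionals in Theorem 2 is not addressed.

## Appendix

### Dual predictable projections

*Proof of Lemma 3.* Put $C=B\setminus S$, and write

$$M_t=Z_t^{S\cup L(S)},\qquad M'_t=Z_t^{C\cup L(C)}.$$

The sets $L(S)$ and $L(C)$ are disjoint. The process $M$ involves no latent path outside $L(S)$, and $M'$ involves none outside $L(C)$. By (J1), $MM'$ is the density process of a probability $P'$ on $\mathcal F^{\mathcal V}$. Its restriction to $\mathcal F^O$ is $q^B\cdot Q$.

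For $v\in S$, define

$$\mu^v(t,x)=\frac{\int\lambda^v(t,x)M_{t-}\,dQ^{L(S)}}{\int M_{t-}\,dQ^{L(S)}}.$$

Put $\mu^v=1$ where the denominator is zero or infinite, or the quotient is infinite. Since $U^v$ depends only on $\omega^v$, averaging preserves the constraints at its atoms. Thus $\mu^v$ is a mechanism that uses only $O$.

Let $H\ge0$ be predictable for the filtration of $O\cup L(C)$. The change of measure formula for predictable integrators and Fubini's theorem give

$$\begin{aligned}
E_{P'}\int H\,dN^v&=E_Q\int H\lambda^vM_{t-}M'_{t-}\,dU^v\\
&=E_Q\int H\mu^vM_{t-}M'_{t-}\,dU^v=E_{P'}\int H\mu^v\,dU^v.
\end{aligned}$$

The exceptional values of $\mu^v$ do not affect this computation. Where the denominator vanishes, so does the numerator. Also, $E_Q\int(1+\lambda^v)M_{t-}M'_{t-}\,dU^v$ is finite after stopping when $N^v$ or $U^v$ first reaches a given level. Hence the numerator and denominator are finite $U^v(dt,dx)\,Q(d\omega)$-a.e. where $M'_{t-}>0$.

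In the filtration of $O\cup L(C)$, the $P'$-mechanisms are therefore $\mu^v$ on $S$, $\lambda^v$ on $C\cup L(C)$, and $1$ on $O\setminus B$. Computing the density of $P'$ on this $\sigma$-algebra by (J2), and also by direct integration, gives

$$M'_T\prod_{v\in S}Z^v[\mu^v]=M'_T\,q^S\qquad\text{a.s.}$$

Integrating over $L(C)$ replaces $M'_T$ by $q^C$. This function is finite a.s. and positive on $\{q^B>0\}$, so it can be cancelled there.

Finally, $\mu^v$ uses only $O$, so $\mu^vU^v$ is also the $P'$-compensator in the observed filtration. By (J2), $Z^v[\mu^v]=\bar Z^v_B$ a.s. on $\{q^B>0\}$. ∎

### Realization of terms

*Proof of Lemma 4.* We first show how a bit can be transmitted through latent modules. Let $z_0$ be a bit of a module $u$, and let $b$ be a later bit of $v$. Suppose that $u\to\ell_1\to\cdots\to\ell_r\to v$ is a path in $G$ with latent interior.

Give each $\ell_i$ a new bit $z_i$, with the slots in increasing order between those of $z_0$ and $b$. This is possible because stages do not decrease along arrows, and distinct modules of equal stage are Poisson. Give $z_i$ the elementary factor $1+\rho z_{i-1}z_i$, where $\rho\neq0$ is small. Then

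$$\hat z_0=z_r\Big/\prod_{i=1}^r\rho E_Q[z_i^2]$$

is a function of a parent of $v$ in $G$. Integration over $z_1,\dots,z_r$ against their factors maps $1$ to $1$ and $\hat z_0$ to $z_0$. If $r=0$, we simply take $\hat z_0=z_0$. We use new bits for every transmission.

For each term $\tau$, choose a spanning tree of $M_\tau$ consisting of edges $\leftrightarrow$. For each tree edge $e=\{v,w\}$, choose a module in $L(v)\cap L(w)$. Give it a new bit $u_{\tau,e}$ with factor $1$, placed before the bits of $\tau$ in $v$ and $w$. Transmit this bit separately to both of them.

Each $g_{\tau,b}$ is a function of two-valued bits, and is therefore a polynomial of degree at most one in each. Let $\hat g_{\tau,b}$ be the same polynomial evaluated at separately transmitted copies of its arguments. Give the observed bit $b$ of module $v$ the elementary factor

$$1+b\sum_{\tau\ni b}\gamma_{\tau,b}\,\hat g_{\tau,b}\prod_{e\ni v}\hat u_{\tau,e}.\tag{A.1}$$

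Here the constants are chosen so that

$$\prod_{b\in\tau}\gamma_{\tau,b}\prod_eE_Q[u_{\tau,e}^2]=\gamma_\tau,\qquad\gamma_{\tau,b}=O\big(|\gamma_\tau|^{1/|\tau|}\big).$$

Let the factor of each module be the product of the elementary factors of its bits. Every mechanism then uses only the module itself and its parents in $G$. If we first take $\rho$ small and then the $\gamma_\tau$ small, the system is bounded.

All sub-products have mean one, so Lemma 1 gives $q^B=\int Z^{B\cup L}\,dQ^L$. Integrate first over the bits used for transmission. Each transmitted copy occurs in only one factor (A.1), and it occurs affinely. This integration therefore removes the hats.

Now expand the product of (A.1) over the bits of the modules in $B$. Each bit selects either $1$ or one term containing it. Integration over $u_{\tau,e}$ annihilates a summand unless $\tau$ is selected at both ends of $e$ or at neither. Since the tree is connected, each term is selected by all its bits or by none. The remaining summands are exactly those of (5.1). ∎
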